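\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Mycielski's Problem for Groups, Rings and Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newenvironment{proof}{\noindent{\em Proof:\/}\hspace*{4mm}}{\hfill$\Box$\medskip}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\maketitle

\begin{abstract}
\noindent Mycielski asked in 1964 whether every equationally compact
algebra is a retract of a compact topological algebra. The answer is
shown to be negative for groups, commutative rings, Lie rings,
distributive lattices and Heyting algebras. In a variety of groups it
is positive exactly when all the equationally compact members are
abelian.
\end{abstract}

\section*{Introduction}

An algebra is {\em equationally compact} if a system of equations with
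parameters in it has a solution whenever each finite subsystem has
one. Compact Hausdorff algebras have this property, and so do their
retracts. Mycielski \cite{My} asked whether there are any other
examples. There are none among abelian groups \cite{Ba,Los}, modules
\cite{Wa}, Boolean algebras \cite{Weg}, semilattices \cite{BF} or
commutative Noetherian rings \cite{Ha}. Taylor answered the general
question in the negative by means of graphs of large chromatic number
\cite{T1}, and later found a counterexample among semigroups
\cite{T3}. As far as we know, the question has remained open for
groups, for rings and for lattices, distributive or not. We refer to
\cite{Wen} for a survey, to \cite{Ha} for rings and to \cite{Weh} for
distributive lattices.

Our purpose is to settle these cases. We construct an equationally
compact group of nilpotency class two that is not even a subgroup of a
compact group, and a commutative local ring with the analogous
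property. We show that every variety of groups with a nonabelian
finite member contains a counterexample. We also construct an
equationally compact Heyting algebra whose underlying distributive
lattice is not a retract of a compact lattice.

Part of our argument resembles the method used by Freytes \cite{Fr} for
injective residuated lattices. He shows that the existence of
injectives depends on having a largest simple algebra
\cite[Theorems 2.3 and 2.4]{Fr}, and that an absolute retract solves
positive conditions by retracting its ultrapowers
\cite[Theorem 3.3]{Fr}. We use the second idea, and an analogue of the first, in the class of pure
extensions of a fixed countable algebra. In that setting, the passage
from a bound on the simple objects to equational compactness goes back
to Taylor \cite{T2,T4}; see also \cite{BN}. The new ingredient is the
way in which the bound is obtained. We build a chain of finite
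algebras in which each step is pure for systems with far more unknowns
than the previous algebra has elements. This condition is strong
enough to give the bound. It is also weak enough that a fixed
unsolvable system can be made solvable in all small quotients.

In \S1 we fix the terminology. In \S2 we prove that the union of such
a chain has an equationally compact pure extension, and in \S3 we give
two criteria for solvability in compact algebras. These results are
applied to groups in \S4, \S5 and \S6, to rings in \S7, and to Heyting
algebras and lattices in \S8. Table 1 lists the conclusions.

\section{Basic Notions}

For universal algebra we follow \cite{BS}. All similarity types are
finite. A {\bf compact algebra} is an algebra with a compact Hausdorff
topology in which the operations are continuous. The closure of a
subalgebra $A$ of a compact algebra is a compact algebra that satisfies
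the identities of $A$. A subalgebra $C$ of $B$ is a {\bf retract} of
$B$ iff some homomorphism $B\rightarrow C$ fixes $C$ pointwise. A
member of a class $\cal K$ is an {\bf absolute retract} in $\cal K$
iff it is a retract of all the members of $\cal K$ that contain it.

A {\bf system over} $A$ is a set of equations with parameters in $A$.
We allow systems without unknowns. Let $A$ be a subalgebra of $B$. We
call $A$ {\bf $t$-pure} in $B$ iff every finite system over $A$ with at
most $t$ unknowns that is solvable in $B$ is solvable in $A$. We call
$A$ {\bf pure} in $B$ iff it is $t$-pure for all $t$. Every algebra is
pure in its ultrapowers.

A {\bf graph formula} over $A$ is a formula $\varphi(x,y)$ of the form
$\exists z_1\ldots\exists z_k\,\Sigma$, where $\Sigma$ is a finite
system over $A$ in the unknowns $x,y,z_1,\ldots,z_k$. In an extension
$B$ of $A$, a {\bf loop} of $\varphi$ is an element $b$ with
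$\varphi(b,b)$, and an {\bf $N$-clique} is a sequence $b_1,\ldots,b_N$
with $\varphi(b_i,b_j)$ for all $i<j$. A {\bf finite colouring} of
$\varphi$ is a partition of $B$ into finitely many classes, none of
which contains elements $b,b'$ with $\varphi(b,b')$.

The following observation is the easy half of a characterization due
to W\c{e}glorz \cite{Weg}.

\begin{lem}\label{ULTRA}
If $C$ is a retract of each of its ultrapowers, then $C$ is
equationally compact.
\end{lem}

\begin{proof}
Let $\Sigma$ be a finitely solvable system over $C$ and let $I$ be the
set of its finite subsystems, ordered by inclusion. Take an ultrafilter
$\cal U$ on $I$ containing all the increasing segments. A choice of a
solution of each member of $I$ defines a solution of $\Sigma$ in
$C^I/{\cal U}$. A retraction sends it to a solution in $C$.
\end{proof}

\section{Absolute retracts and towers}

\begin{definition}
{\rm A {\it tower} is a chain $A_0\leq A_1\leq\cdots$ of finite algebras
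such that, for each $m$, $A_m$ is $t_m$-pure in $A_{m+1}$, where
$$t_m=(m+1)(|A_m|+1)^2.$$}
\end{definition}

\noindent The number $t_m$ is known before $A_{m+1}$ is chosen, so
towers can be built by recursion. Throughout this section $A$ is the
union of a tower.

\begin{lem}\label{CLIQUE}
\begin{enumerate}
\item $A_m$ is $t_m$-pure in $A$.
\item If a graph formula over $A$ has no loop in $A$, then for some $N$
it has no $N$-clique in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
1) A solution in $A$ lies in some $A_j$. Since the sequence $t_j$ is
increasing, we can descend from $A_j$ to $A_m$ one step at a time.

2) Let $\varphi$ have $k$ quantified variables. Choose $m\geq k$ such
that $A_m$ contains the parameters of $\varphi$, and put $N=|A_m|+1$.
The existence of an $N$-clique is expressed by a finite system with
$N+k\binom{N}{2}\leq t_m$ unknowns. If there were an $N$-clique in $A$,
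then by 1) there would be one in $A_m$. Two of its terms would
coincide, giving a loop.
\end{proof}

\begin{definition}
{\rm Let ${\cal K}(A)$ be the class of the algebras in the variety
generated by $A$ that contain $A$ as a pure subalgebra. A congruence
$\theta$ of $B\in{\cal K}(A)$ is {\it admissible} iff every finite
system over $A$ that is solvable modulo $\theta$ is solvable in $A$.
We call $B$ {\it $A$-simple} iff the diagonal is its only admissible
congruence.}
\end{definition}

\noindent An admissible congruence $\theta$ separates the elements of
$A$, so we may regard $B/\theta$ as a member of ${\cal K}(A)$. The
union of a chain of admissible congruences is admissible. Hence every
$B\in{\cal K}(A)$ has a maximal admissible congruence, and the
corresponding quotient is $A$-simple. The next two proofs follow the
pattern of \cite{T2,T4}.

\begin{lem}\label{BOUND}
Every $A$-simple algebra has at most $2^{\aleph_0}$ elements.
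\end{lem}

\begin{proof}
Let $B$ be $A$-simple and let $b\neq b'$ in $B$. The congruence
$\theta$ generated by $(b,b')$ is not admissible. Thus some finite
system $\Sigma$ over $A$, unsolvable in $A$, has a solution $\bar z$
modulo $\theta$. By Mal'cev's description of principal congruences, for
each equation $\sigma=\tau$ of $\Sigma$ there is a sequence
$$\sigma(\bar z)=w_0,\ w_1,\ \ldots,\ w_r=\tau(\bar z)$$
such that $\{w_{i-1},w_i\}=\{g_i(b),g_i(b')\}$ for unary polynomials
$g_i$ of $B$. Write these conditions as equations. Replace $b,b'$ by
$x,y$, and replace $\bar z$, the $w_i$ and the constants of the $g_i$
by existentially quantified variables. We obtain a graph formula
$\varphi$ over $A$ such that $\varphi(b,b')$ holds in $B$. A loop of
$\varphi$ yields a solution of $\Sigma$, so $\varphi$ has no loop in
$A$.

Well-order $B$ and assign such a formula to each pair $b<b'$. There
are only countably many graph formulas over $A$. If
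$|B|>2^{\aleph_0}$, the Erd\H{o}s--Rado theorem
$(2^{\aleph_0})^+\rightarrow(\aleph_1)^2_{\aleph_0}$ \cite{ER} gives an
infinite set all of whose pairs are assigned the same $\varphi$. Then
$\varphi$ has $N$-cliques in $B$ for all $N$. By purity it has them in
$A$, contrary to Lemma \ref{CLIQUE}.
\end{proof}

\begin{theo}\label{TOWER}
Let $A$ be the union of a tower. Then ${\cal K}(A)$ has an absolute
retract $C$ with $|C|\leq 2^{\aleph_0}$. The algebra $C$ is a retract of
each of its ultrapowers, and hence is equationally compact.
\end{theo}

\begin{proof}
The restriction of an admissible congruence to a subalgebra containing
$A$ is admissible. Therefore the union of a chain of $A$-simple
algebras is $A$-simple. It follows that some $A$-simple algebra $C$ has
no proper $A$-simple extension. Otherwise, starting from $A$, we could
build a strictly increasing chain of length $(2^{\aleph_0})^+$, whose
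union would contradict Lemma \ref{BOUND}.

Let $C\leq B\in{\cal K}(A)$ and let $\theta$ be a maximal admissible
congruence of $B$. Its restriction to $C$ is the diagonal, so $C$
embeds in the $A$-simple algebra $B/\theta$. By the choice of $C$ this
embedding is onto. Composing its inverse with the projection
$B\rightarrow B/\theta$, we obtain a retraction of $B$ onto $C$.
Finally, the ultrapowers of $C$ belong to ${\cal K}(A)$, and Lemma
\ref{ULTRA} applies.
\end{proof}

\section{Equations in compact algebras}

The first criterion is the argument of Taylor \cite{T1}.

\begin{lem}\label{COLOUR}
Let $C$ be a retract of a compact algebra $K$. If a graph formula
$\varphi$ over $C$ has no loop in $C$, then it has a finite colouring
in $C$.
\end{lem}

\begin{proof}
The relation defined by $\varphi$ in $K$ is closed, being a projection
of a closed subset of a power of $K$. It misses the diagonal, since the
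retraction would send a loop to a loop. So each point of $K$ has an
open neighbourhood $O$ such that $O\times O$ misses the relation.
Finitely many of these sets cover $K$, and they yield the colouring.
\end{proof}

\begin{lem}\label{FINITE}
Let $A$ be a group of finite exponent which is a subalgebra of a compact
algebra $K$. If a finite system $\Sigma$ over $A$ is solvable in every
finite quotient of $A$, then it is solvable in $K$.
\end{lem}

\begin{proof}
We may assume that $A$ is dense, so that $K$ is a compact group of
finite exponent. By the Peter--Weyl theorem, the continuous
finite-dimensional unitary representations separate the points of $K$.
Their images are finite, by Burnside's theorem on complex linear groups
of finite exponent. Hence the open normal subgroups $U$ of $K$ have
trivial intersection. Each $K/U$ is a finite quotient of $A$. Thus the
sets of solutions of $\Sigma$ modulo $U$ form a down directed family of
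nonempty closed sets. A point of their intersection solves $\Sigma$.
\end{proof}

\section{Equationally compact nilpotent groups}

\begin{definition}
{\rm For a prime $p$, let ${\cal N}_p$ be the variety of groups of
nilpotency class at most two that satisfy $[x,y]^p=1$, together with
$x^p=1$ if $p$ is odd, or $x^4=1$ if $p=2$.}
\end{definition}

\noindent Let $V$ be a vector space over $\F_p$ with basis
$e_1,f_1,\ldots,e_n,f_n$. For $\epsilon=\pm1$ put
$$S_\epsilon=\sum_{i=1}^n(e_i\otimes f_i+\epsilon\, f_i\otimes e_i).$$

\begin{lem}\label{RANK}
If $W$ is a proper subspace of $V$, then there is a linear form
$\lambda$ on $V\otimes V$ that vanishes on $W\otimes W$ and satisfies
$\lambda(S_\epsilon)=1$.
\end{lem}

\begin{proof}
The matrix of $S_\epsilon$ has rank $2n$, while the elements of
$W\otimes W$ have rank at most $\dim W$. So $S_\epsilon\notin W\otimes
W$.
\end{proof}

\noindent Let $Q(n)$ be the group $V\times(V\otimes V)$ with the product
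$$(u,S)(v,T)=(u+v,\ S+T+u\otimes v).$$
The elements $(0,S)$ are central, and
$$[(u,S),(v,T)]=(0,\,u\otimes v-v\otimes u),\qquad
(u,S)^k=\Big(ku,\ kS+\binom{k}{2}u\otimes u\Big).$$
Hence $Q(n)\in{\cal N}_p$, and $c_n=(0,S_{-1})$ is a central element of
order $p$ in the commutator subgroup. The construction below modifies
the classical infinite extraspecial group, which is not residually
finite.

\begin{theo}\label{NIL}
For every prime $p$ there is an equationally compact group in
${\cal N}_p$ that cannot be embedded in a compact group.
\end{theo}

\begin{proof}
Let $A_0=\langle c\rangle$ be cyclic of order $p$. Suppose that
$A_m\in{\cal N}_p$ is finite and that $c$ is central in it. Choose $n$
with $2n>t_m$ and form the central product
$$A_{m+1}=(A_m\times Q(n))/\langle(c,c_n^{-1})\rangle .$$
It belongs to ${\cal N}_p$ and contains $A_m$, and $c$ is central in
it. Let $Q_m$ be the image of $Q(n)$. Then $Q_m$ centralizes $A_m$, and
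$c\in[Q_m,Q_m]$.

To see that $A_m$ is $t_m$-pure in $A_{m+1}$, consider $t_m$ elements of
$A_{m+1}$, with representatives $(a_i,(u_i,T_i))$. The vectors $u_i$
span a proper subspace $W$ of $V$. Take $\lambda$ as in Lemma
\ref{RANK}, with $\epsilon=-1$. On the subgroup
$A_m\times(W\times(V\otimes V))$, the map
$$(a,(u,T))\mapsto a\,c^{\lambda(T)}$$
is a homomorphism into $A_m$, because $c$ is central and $\lambda$
vanishes on $W\otimes W$. It sends $(c,c_n^{-1})$ to $1$. So it induces
a retraction onto $A_m$ of a subgroup of $A_{m+1}$ containing the given
elements. If these elements solve a system over $A_m$, so do their
images.

Let $A$ be the union of this tower and let $C$ be given by Theorem
\ref{TOWER}. The subgroups $Q_m$ commute with each other. In a finite
quotient of $A$, two of them have the same image. That image is
abelian, and therefore $c$ is sent to $1$. If $C$ were a subgroup of a
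compact group, Lemma \ref{FINITE}, applied to the equation $c=1$, would
give $c=1$ in $C$. This is a contradiction.
\end{proof}

\section{Equationally compact metabelian groups}

\begin{definition}
{\rm Let $p\neq q$ be primes, let $\zeta$ be a primitive $q$th root of
unity over $\F_p$, and let $L=\F_p(\zeta)$. We denote by $\Gamma_{p,q}$
the group $L\times\F_q$ with the product
$$(v,e)(v',e')=(v+\zeta^ev',\ e+e').$$}
\end{definition}

\noindent For a finite set $X$ and a subspace $E$ of $\F_q^X$, the set
$\Gamma(X,E)=L^X\times E$ is a subgroup of $\Gamma_{p,q}^X$. We shall use
Chevalley's theorem \cite{Ch}: polynomials over a finite field in $n$
variables, with zero constant terms and with degrees adding up to less
than $n$, have a nonzero common root.

\begin{theo}\label{META}
The variety generated by $\Gamma_{p,q}$ contains an equationally compact
group that is not a retract of a compact group.
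\end{theo}

\begin{proof}
Let $A_0=\Gamma(X,\{0\})$ with $X$ a singleton, and put $\alpha=(1,0)$
and $\beta=(\zeta,0)$. Since $A_0$ is abelian, the equation
$$z\alpha z^{-1}=\beta \eqno(*)$$
has no solution in $A_0$.

Suppose that $A_m=\Gamma(X,E)$. Put $d=m+2$, choose $n>d\,t_m$, and let
$X'=X\times(\F_q^n\setminus\{0\})$. Let $E'$ consist of the functions
$$(x,y)\mapsto e(x)+f_x(y),$$
where $e\in E$ and each $f_x$ is a polynomial of degree at most $d$ with
zero constant term. Define $A_{m+1}=\Gamma(X',E')$. Composition with the
projection $X'\rightarrow X$ embeds $A_m$ in $A_{m+1}$. We prove three
facts.

\begin{enumerate}
\item[a)] {\it $A_m$ is $t_m$-pure in $A_{m+1}$}: Consider $t_m$
elements of $A_{m+1}$. For each $x\in X$, their $t_m$ polynomials $f_x$
have a common root $y_x\neq0$, by Chevalley's theorem. Restriction to
$\{(x,y_x):x\in X\}$ is a homomorphism
$\Gamma_{p,q}^{X'}\rightarrow\Gamma_{p,q}^X$. It fixes $A_m$ and sends
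the given elements into $A_m$.

\item[b)] {\it Members of $E'$ take arbitrary prescribed values at any
$d$ points of $X'$}: The polynomials for different $x$ are chosen
independently. So it suffices to treat distinct nonzero vectors
$y_1,\ldots,y_j$ with $j\leq d$. For each of the vectors
$0,y_2,\ldots,y_j$, take an affine function that vanishes there and has
the value $1$ at $y_1$. The product of these $j$ functions is an allowed
polynomial, equal to $1$ at $y_1$ and to $0$ at $y_2,\ldots,y_j$. The
claim follows by linearity.

\item[c)] {\it The equation $(*)$ is solvable modulo each normal subgroup
$M$ of $A_{m+1}$ of index at most $m$}: Under conjugation by $E'$, the
group $L^{X'}$ is the direct sum of its coordinate subgroups $L_w$,
$w\in X'$. By b), some element of $E'$ acts on $L_w$ as multiplication
by $\zeta$, so $L_w$ is an irreducible module. Again by b), for
$w\neq w'$ some element acts trivially on $L_w$ and nontrivially on
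$L_{w'}$, so these modules are not isomorphic. Hence the submodule
$M\cap L^{X'}$ is the sum of some of the $L_w$, and it omits at most $m$
of them. Choose $e\in E'$ with the value $1$ at the omitted points.
Then $(0,e)\alpha(0,e)^{-1}$ and $\beta$ are elements of $L^{X'}$ that
agree at those points, so they are congruent modulo $M$.
\end{enumerate}

\noindent By a) we have a tower. Let $A$ be its union and let $C$ be
given by Theorem \ref{TOWER}. By Lemma \ref{CLIQUE} and purity, $(*)$
has no solution in $C$. By c), it has a solution in every finite
quotient of $A$. By Lemma \ref{FINITE} it has one in every compact group
containing $C$. Hence $C$ is not a retract of such a group.
\end{proof}

\begin{rema}
{\rm By a theorem of Ol'shanskii \cite{Ol}, all groups in the variety
generated by a finite group with abelian Sylow subgroups are residually
finite. So the group of Theorem \ref{META}, unlike that of Theorem
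\ref{NIL}, does embed in a compact group. Since $\Gamma_{3,2}$ is the
symmetric group $S_3$, such an example exists already in the variety
generated by $S_3$.}
\end{rema}

\section{Mycielski's problem in varieties of groups}

\begin{lem}\label{MINIMAL}
If a variety $\cal V$ of groups contains a nonabelian finite group, then
it contains some ${\cal N}_p$ or some $\Gamma_{p,q}$.
\end{lem}

\begin{proof}
Let $G$ be a nonabelian group of least order in $\cal V$. Its proper
subgroups and proper quotients are abelian. By the theorem of Miller and
Moreno \cite{MM}, either $G$ is a $p$-group, or $G$ is the semidirect
product of an elementary abelian $p$-group and a cyclic $q$-group,
$q\neq p$, which acts irreducibly through a quotient of order $q$. In the
second case, the quotient of $G$ by the kernel of this action is
$\Gamma_{p,q}$.

In the first case $G$ has class two, since $G/[[G,G],G]$ is nonabelian.
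Modulo the law of class two, any law of $G$ has the form
$$x_1^{m_1}\cdots x_r^{m_r}\prod_{i<j}[x_i,x_j]^{k_{ij}}=1 .$$
Setting all variables but one equal to $1$, we see that $G$ satisfies
$x^{m_i}=1$. Thus $p$ divides $m_i$. If $p=2$ then $4$ divides $m_i$,
because groups of exponent two are abelian. Setting all variables but
two equal to $1$, we now see that $G$ satisfies $[x,y]^{k_{ij}}=1$, so
$p$ divides $k_{ij}$. Hence the law holds in ${\cal N}_p$, and
${\cal N}_p\subseteq{\cal V}$.
\end{proof}

\begin{theo}\label{GROUPS}
For a variety $\cal V$ of groups the following are equivalent:
\begin{enumerate}
\item Every equationally compact group in $\cal V$ is a retract of a
compact group.
\item Every equationally compact group in $\cal V$ is abelian.
\end{enumerate}
\end{theo}

\begin{proof}
Equationally compact abelian groups are direct summands of compact
abelian groups \cite{Ba,Los}. So 2 implies 1.

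Assume 1. By Lemma \ref{MINIMAL} and Theorems \ref{NIL} and \ref{META},
all finite groups in $\cal V$ are abelian. Suppose that an equationally
compact $C\in{\cal V}$ has noncommuting elements $g,h$. As $C$ embeds in
a compact group, it has a finite-dimensional representation in which
$g$ and $h$ do not commute. The image of $\langle g,h\rangle$ is a
finitely generated linear group, so it is residually finite by Mal'cev's
theorem. It therefore has a nonabelian finite quotient. This quotient
belongs to $\cal V$, a contradiction.
\end{proof}

\begin{coro}\label{SOLV}
In a locally finite or solvable variety of groups, Mycielski's question
has a positive answer iff the variety is abelian.
\end{coro}

\begin{proof}
Finite groups are equationally compact, so it suffices to find a
nonabelian finite group in each nonabelian variety of these kinds. In
the locally finite case this is clear. A nonabelian solvable variety
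contains a nonabelian two-generated metabelian group, and such a group
is residually finite by a theorem of P. Hall \cite{PH}.
\end{proof}

\section{Equationally compact rings and Lie rings}

\begin{definition}
{\rm Let ${\cal R}_p^{1}$ be the variety of rings, without unit, that
satisfy $px=0$, $(xy)z=x(yz)=0$ and $xy=yx$. Let ${\cal R}_p^{-1}$ be
defined in the same way, with $xx=0$ in place of $xy=yx$. Its members
are Lie rings of class at most two.}
\end{definition}

\begin{theo}\label{RINGS}
For every prime $p$ and $\epsilon=\pm1$, there is a ring
$C\in{\cal R}_p^\epsilon$ that is a retract of each of its ultrapowers,
hence is equationally compact, and cannot be embedded in a compact ring.
\end{theo}

\begin{proof}
With the notation of \S4, let $R(n)=V\oplus(V\otimes V)$, with the
product
$$(u,S)(v,T)=(0,\ u\otimes v+\epsilon\,v\otimes u).$$
Then $R(n)\in{\cal R}_p^\epsilon$. The element $c_n=(0,S_\epsilon)$ is a
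sum of products and annihilates $R(n)$. Let $A_0=\F_pc$ with the zero
product. Given $A_m$, annihilated by $c$, choose $n$ with $2n>t_m$ and
put
$$A_{m+1}=(A_m\times R(n))/\F_p(c,-c_n).$$
This ring contains $A_m$ and is annihilated by $c$. Given $t_m$ of its
elements, choose $W$ and $\lambda$ as in the proof of Theorem \ref{NIL},
with the present $\epsilon$. The map $(a,(u,T))\mapsto a+\lambda(T)c$ is
a ring homomorphism on $A_m\times(W\oplus(V\otimes V))$, and it sends
$(c,-c_n)$ to $0$. It induces a retraction onto $A_m$ of a subring
containing the given elements. So we have a tower. Let $A$ be its union
and let $C$ be given by Theorem \ref{TOWER}.

Let $R_m$ be the image of $R(n)$ in $A_{m+1}$. Then $R_jR_m=0$ for
$j\neq m$. In a finite quotient of $A$, two of the $R_m$ have the same
image. That image has zero product, so $c$ is sent to $0$.

Suppose that $C$ embeds in a compact ring, and let $K$ be the closure of
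$A$. Then $K\in{\cal R}_p^\epsilon$. Some continuous character of the
additive group of $K$ is nontrivial at $c$. Its values are $p$th roots
of unity, so its kernel $U$ is open. The set
$J=\{x\in U:xK\subseteq U\}$ is an ideal, by the identities of
${\cal R}_p^\epsilon$, and it is open because $K$ is compact. Thus $K/J$
is a finite quotient of $A$ in which $c\neq0$, a contradiction.
\end{proof}

\begin{coro}\label{LOCAL}
For every prime $p$ there is an equationally compact commutative local
ring, with residue field $\F_p$ and maximal ideal of cube zero, that
cannot be embedded in a compact ring.
\end{coro}

\begin{proof}
Take $C$ from Theorem \ref{RINGS} with $\epsilon=1$, and adjoin a unit to
obtain $\F_p\oplus C$. Since $\F_p$ is finite, the ultrapowers of this
ring have the form $\F_p\oplus C^*$, with $C^*$ an ultrapower of $C$.
A retraction $C^*\rightarrow C$ extends by the identity on $\F_p$, and
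Lemma \ref{ULTRA} applies.
\end{proof}

\section{Equationally compact Heyting algebras and lattices}

Graphs in this section are finite and simple. We need a form of the
sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl \cite{NR}.
We include its proof, which uses the method of Erd\H{o}s \cite{Er}.

\begin{lem}\label{SPARSE}
Let $G$ be a graph and let $s,g\geq1$. For all large $n$ there is a graph
$G'$, with a fibre of $n$ vertices over each vertex of $G$, such that:
\begin{enumerate}
\item The projection $\pi:G'\rightarrow G$ sends edges to edges.
\item $G'$ has no cycle of length at most $g$.
\item If $uv$ is an edge of $G$, then any subsets of the fibres over $u$
and $v$, each of size at least $n/s$, are joined by an edge.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ have $h$ vertices. Include each edge allowed by 1 independently,
with probability $n^{-1+1/(2g)}$. The expected number of cycles of length
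at most $g$ is at most $gh^g\sqrt n$. So, with probability tending to
$1$, there are at most $n$ of them. For a pair of sets as in 3, the
expected number of edges between them is at least
$\mu=n^{1+1/(2g)}/s^2$, which exceeds $2n$ for large $n$. By Chernoff's
bound, the probability that there are at most $n$ such edges is at most
$e^{-\mu/8}$. There are at most $h^24^n$ pairs of sets. Thus, with
probability tending to $1$, every pair is joined by more than $n$ edges.
Take a graph with both properties and delete one edge from each cycle of
length at most $g$.
\end{proof}

\begin{definition}
{\rm The {\it points} of a graph $G$ are its vertices and its edges,
ordered by placing each edge below its two ends. We denote by $H(G)$ the
Heyting algebra of the increasing sets of points. We write $H_5$ for
$H(G)$ when $G$ is a single edge; it is the four-element Boolean algebra
with a new top.}
\end{definition}

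\noindent For each point $z$, restriction to the increasing segment $[z)$
is a homomorphism of $H(G)$ onto $H_5$ or onto the two-element algebra.
These homomorphisms separate the elements of $H(G)$, so $H(G)$ is in the
variety generated by $H_5$. In Lemma \ref{SPARSE}, $\pi$ induces a map
from the points of $G'$ onto those of $G$, which sends each $[z)$
isomorphically onto $[\pi z)$. Hence $U\mapsto\pi^{-1}(U)$ embeds $H(G)$
in $H(G')$.

\begin{lem}\label{HPURE}
If $s=2^t$ in Lemma \ref{SPARSE}, then $H(G)$ is $t$-pure in $H(G')$.
\end{lem}

\begin{proof}
Let $U_1,\ldots,U_t\in H(G')$ solve a system over $H(G)$. For each vertex
$v$ of $G$, choose a subset $X_v$ of its fibre, of size at least $n/s$,
whose members all belong to the same sets $U_i$. Pick $v'\in X_v$. For
each edge $e=uv$ of $G$, pick an edge $e'$ of $G'$ joining $X_u$ and
$X_v$. Put $T_i=\{z:z'\in U_i\}$.

For every point $z$ of $G$, the isomorphism $\pi:[z')\rightarrow[z)$
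carries $U_i\cap[z')$ onto $T_i\cap[z)$. It also matches the restrictions
of the parameters. Hence the sets $T_i$ are increasing, and they satisfy
the system after restriction to each $[z)$. So they solve it in $H(G)$.
\end{proof}

Let $G_0$ be the triangle with vertices $i\in\mathbb{Z}/3\mathbb{Z}$ and
edges $e_i=\{i,i+1\}$. Given $G_m$, put $A_m=H(G_m)$, and obtain
$G_{m+1}$ from Lemma \ref{SPARSE} with $s=2^{t_m}$ and $g=m+1$. By Lemma
\ref{HPURE} this defines a tower. Let $A$ be its union. The {\bf type} of
a point of $G_m$ is its image in $G_0$.

Consider the elements $E_i=\{e_i,i,i+1\}$ and $F_i=\{i\}$ of $A_0$, and
the following system of lattice equations in six unknowns, where $i$
runs over $\mathbb{Z}/3\mathbb{Z}$:
$$u_i\lor v_i=E_i,\qquad u_i\land v_i=\emptyset,\qquad
F_{i+1}\land u_i=F_{i+1}\land v_{i+1}. \eqno(\Sigma)$$
We say that an equation {\bf holds at} a point iff the point belongs to
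both sides or to neither.

\begin{lem}\label{SIGMA}
\begin{enumerate}
\item $\Sigma$ has no solution in $A$.
\item Let $Y$ be a set of edges of $G_m$ containing no cycle. Then there
are $u_i,v_i\in A_m$ for which the equations of $\Sigma$ hold at every
vertex and at every edge in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Since $t_0\geq6$, by Lemma \ref{CLIQUE} it suffices to consider $A_0$.
In a solution, the one of $u_i,v_i$ that contains $e_i$ equals $E_i$, and
the other is empty. By the third equation, $u_i$ is nonempty iff
$v_{i+1}$ is nonempty, that is, iff $u_{i+1}$ is empty. This is
impossible around a triangle.

2) Colour the vertices black and white so that each edge in $Y$ has ends
of different colours. Let $u_i$ consist of the black vertices of type
$i$, the white vertices of type $i+1$, and the edges in $Y$ that join
two such vertices. Define $v_i$ in the same way, with the colours
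exchanged. These sets are increasing. Each vertex of type $i$ or $i+1$,
and each edge in $Y$ of type $e_i$, lies in exactly one of $u_i,v_i$, and
no other point lies in either. Both sides of the third equation are the
set of white vertices of type $i+1$.
\end{proof}

\noindent The last ingredient is Lov\'asz's theorem \cite{Lo}: if
$N\geq2k\geq2$ and the $k$-subsets of an $N$-set are coloured so that
disjoint sets have different colours, then at least $N-2k+2$ colours are
used. K\v{r}\'{\i}\v{z} \cite{Kr} made a related use of it in the study
of recurrence.

\begin{theo}\label{HEYT}
The variety generated by $H_5$ contains an equationally compact Heyting
algebra whose lattice reduct is not a retract of a compact lattice.
\end{theo}

\begin{proof}
Let $C$ be given by Theorem \ref{TOWER} for the tower above. Let
$\varphi(x,y)$ be the graph formula stating that there exist $u_i,v_i$
such that, for each equation $\sigma=\tau$ of $\Sigma$,
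$$\sigma\land x\land y=\tau\land x\land y\qquad\mbox{and}\qquad
\sigma\lor x\lor y=\tau\lor x\lor y .$$
It involves only the lattice operations. When $x=y$, these two equations
imply $\sigma=\tau$ in any distributive lattice. By Lemma \ref{SIGMA} and
purity, $\varphi$ has no loop in $C$. By Lemma \ref{COLOUR}, it remains
to prove that $\varphi$ has no finite colouring in $C$.

Fix $m$, and let $N$ be the number of edges of $G_{m+1}$. This graph has
a cycle, since otherwise the two parts of Lemma \ref{SIGMA} would
contradict each other. The cycle has length at least $m+2$, so
$N\geq m+2$. Choose $k\geq1$ with $N-2k\in\{m,m+1\}$. For a set $S$ of
$k$ edges, let $x_S\in A_{m+1}$ consist of $S$ and all the vertices.

Suppose that $S$ and $T$ are disjoint sets of $k$ edges. The set $Y$ of
the remaining edges has at most $m+1$ elements, so it contains no cycle.
Take $u_i,v_i$ from Lemma \ref{SIGMA}. The equations of $\Sigma$, and
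hence those of $\varphi(x_S,x_T)$, hold at the vertices and at the edges
in $Y$. An edge in $S\cup T$ belongs to $x_S\lor x_T$ and not to
$x_S\land x_T$, so the equations of $\varphi(x_S,x_T)$ hold there as
well. Thus $\varphi(x_S,x_T)$ is true in $A_{m+1}$, and therefore in $C$.

By Lov\'asz's theorem, a finite colouring of $\varphi$ in $C$ has at
least $N-2k+2\geq m+2$ classes. As $m$ is arbitrary, there is no such
colouring.
\end{proof}

\begin{coro}\label{LATT}
Mycielski's question has a negative answer for distributive lattices, and
hence in every nontrivial variety of lattices. The answer is also negative
for bounded distributive lattices, Heyting algebras and residuated
lattices.
\end{coro}

\begin{proof}
The reducts of an equationally compact algebra are equationally compact,
and a Heyting algebra is a residuated lattice with $x\odot y=x\land y$.
So the algebra of Theorem \ref{HEYT} gives an equationally compact member
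of each class. A retraction from a compact algebra of the corresponding
type would also be a retraction for the operations $\land,\lor$, which
the proof of that theorem excludes.
\end{proof}

\begin{table}[h]
\begin{center}{\small
\begin{tabular}{|l|l|l|}\hline
Class & Some equationally compact member is & Result\\ \hline\hline
${\cal N}_p$ & not embeddable in a compact group & \ref{NIL}\\ \hline
Variety generated by $\Gamma_{p,q}$ & not a retract of a compact group & \ref{META}\\ \hline
Nonabelian locally finite or & not a retract of a compact group & \ref{SOLV}\\
solvable varieties of groups & & \\ \hline
Lie rings & not embeddable in a compact Lie ring & \ref{RINGS}\\ \hline
Commutative local rings & not embeddable in a compact ring & \ref{LOCAL}\\ \hline
Nontrivial varieties of lattices & not a retract of a compact lattice & \ref{LATT}\\ \hline
Heyting algebras, residuated lattices & not a retract of a compact algebra & \ref{LATT}\\ \hline
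\end{tabular}}
\caption{Negative answers to Mycielski's question}
\end{center}
\end{table}

\begin{thebibliography}{99}
\small
\bibitem{Ba} S. Balcerzyk, {\it On the algebraically compact groups of
I. Kaplansky}, Fund. Math. 44 (1957).
\bibitem{BN} B. Banaschewski and E. Nelson, {\it Equational compactness
in equational classes of algebras}, Algebra Universalis 2 (1972).
\bibitem{BF} S. Bulman-Fleming, {\it On equationally compact
semilattices}, Algebra Universalis 2 (1972).
\bibitem{BS} S. Burris and H. P. Sankappanavar, {\it A Course in
Universal Algebra}, Springer, 1981.
\bibitem{Ch} C. Chevalley, {\it D\'emonstration d'une hypoth\`ese de
M. Artin}, Abh. Math. Sem. Univ. Hamburg 11 (1935).
\bibitem{Er} P. Erd\H{o}s, {\it Graph theory and probability}, Canad. J.
Math. 11 (1959).
\bibitem{ER} P. Erd\H{o}s and R. Rado, {\it A partition calculus in set
theory}, Bull. Amer. Math. Soc. 62 (1956).
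\bibitem{Fr} H. Freytes, {\it Injectives in residuated algebras}, Algebra
Universalis 51 (2004); arXiv:0806.4946.
\bibitem{Ha} D. K. Haley, {\it Equational Compactness in Rings}, Lecture
Notes in Math. 745, Springer, 1979.
\bibitem{PH} P. Hall, {\it On the finiteness of certain soluble groups},
Proc. London Math. Soc. (3) 9 (1959).
\bibitem{Kr} I. K\v{r}\'{\i}\v{z}, {\it Large independent sets in
shift-invariant graphs}, Graphs Combin. 3 (1987).
\bibitem{Los} J. \L o\'s, {\it Abelian groups that are direct summands of
every abelian group which contains them as pure subgroups}, Fund. Math.
44 (1957).
\bibitem{Lo} L. Lov\'asz, {\it Kneser's conjecture, chromatic number, and
homotopy}, J. Combin. Theory Ser. A 25 (1978).
\bibitem{MM} G. A. Miller and H. C. Moreno, {\it Non-abelian groups in
which every subgroup is abelian}, Trans. Amer. Math. Soc. 4 (1903).
\bibitem{My} J. Mycielski, {\it Some compactifications of general
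algebras}, Colloq. Math. 13 (1964).
\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, {\it Chromatically
optimal rigid graphs}, J. Combin. Theory Ser. B 46 (1989).
\bibitem{Ol} A. Yu. Ol'shanskii, {\it Varieties of finitely approximable
groups}, Izv. Akad. Nauk SSSR Ser. Mat. 33 (1969).
\bibitem{T1} W. Taylor, {\it Atomic compactness and graph theory}, Fund.
Math. 65 (1969).
\bibitem{T2} W. Taylor, {\it Some constructions of compact algebras},
Ann. Math. Logic 3 (1971).
\bibitem{T3} W. Taylor, {\it On equationally compact semigroups},
Semigroup Forum 5 (1972).
\bibitem{T4} W. Taylor, {\it Residually small varieties}, Algebra
Universalis 2 (1972).
\bibitem{Wa} R. B. Warfield, {\it Purity and algebraic compactness for
modules}, Pacific J. Math. 28 (1969).
\bibitem{Weg} B. W\c{e}glorz, {\it Equationally compact algebras (I)},
Fund. Math. 59 (1966).
\bibitem{Weh} F. Wehrung, {\it Equational compactness of bi-frames and
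projection algebras}, Algebra Universalis 33 (1995).
\bibitem{Wen} G. H. Wenzel, {\it Equational compactness}, Appendix 6 in
G. Gr\"atzer, {\it Universal Algebra}, 2nd ed., Springer, 1979.
\end{thebibliography}

\end{document}
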